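\documentclass[12pt]{amsart}

\usepackage[left=2.75cm,right=2.75cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Johnson Graph Codes from Complementary Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Duursma and Li that an MDS code defines codes on Johnson graphs in which neighborhoods are information sets. The words that vanish on a neighborhood form a code of the same family, and the construction takes complementary subspaces to complementary subspaces. The proof needs only that a determinant is multilinear and alternating. We also obtain a converse, the duality and sparsity properties of the codes, and a complete verification of the concatenated layered codes for distributed storage. An appendix applies the argument to the Hamming graph.
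\end{abstract}

\section{Introduction}

A distributed storage system spreads a file over $n$ nodes. In a regenerating code of type $(n,k,d)$, any $k$ nodes determine the file and any $d$ nodes can restore a lost node by sending a small part of their contents \cite{Dimakis}. Repair is exact if the restored contents are the same as the lost ones.

For $k=d=n-1$, layered codes \cite{Layered} attain the best trade-off between storage and repair bandwidth, even among nonlinear codes \cite{Tian}. Constructions for smaller $k$ include improved layered codes \cite{SSK}, cascade codes \cite{EM} and moulin codes \cite{DLW}. Duursma and Li \cite{DL} reach the parameters of cascade codes for $d=n-1$ by linking layered codes with outer codes that they call Johnson graph codes. Their main theorem \cite[Lemmas 14, 15 and Proposition 16]{DL} constructs these outer codes from the maximal minors of matrices that have $t$ rows in an MDS code. Its proof has two steps. The first exhibits a basis, which gives the dimension. The second builds systematic codewords for each neighborhood, determines which of their minors vanish, and orders the codewords so that they form a triangular matrix. This is the only earlier proof that we know; the later paper \cite{DLW} develops a different family of codes, and we have not seen the text of the thesis \cite{Li}.

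In this paper we prove the theorem without the second step. An information set for a code is a set of positions such that the words vanishing there form a complement to the code. We observe that the words vanishing on a neighborhood are themselves produced by the construction, applied to a complement of the given MDS code. One basis then displays both spaces at once. No systematic form, computation of minors or ordering of vertices is needed. The entire proof consists of Lemma~\ref{L:basis} and the few lines after Theorem~\ref{T:main}.

The ingredients are not new. Lemma~\ref{L:basis} is the observation that opens the proof of \cite[Lemma 14]{DL}, and a basis of codewords and unit vectors is used in \cite[Lemma 15]{DL}. Behind both is the classical decomposition of the exterior power of a direct sum \cite[Ch.~III, \S7]{Bourbaki}. What we add is the use of the lemma on the erased positions as well as on the code. This also shows that the MDS hypothesis is necessary. We assume no result from \cite{DL}.

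Sections \ref{S:lc} and \ref{S:def} recall layered codes and Johnson graph codes. Section~\ref{S:cons} proves the theorem and its converse. Duality and sparse parity checks follow in Section~\ref{S:dual}, and the application to storage in Section~\ref{S:appl}. Hamming graphs are treated in the appendix. We do not revisit the connections with subresultants and symmetric functions that \cite{DL} gives for Reed-Solomon codes.

\section{Layered codes} \label{S:lc}

Number the nodes by $E=\{0,1,\ldots,n-1\}$. A layered code \cite{Layered} has one layer for every $v$-subset $L\subset E$. The layer places one symbol at each node of $L$, and these $v$ symbols add up to zero. A node holds $\binom{n-1}{v-1}$ symbols. It is repaired from the layers that contain it, with $\binom{n-2}{v-2}$ symbols coming from each other node.

\begin{example} \label{ex:634}
Take $n=6$, $v=4$, and read a set $A$ of three nodes. Of the fifteen layers, three miss one symbol, nine miss two, and three miss three. Only the first group can be completed from its own checks. For the other groups we need relations between layers, and the same relations have to work for every $A$. Johnson graph codes supply them.
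\end{example}

\section{Johnson Graph Codes} \label{S:def}

All codes are linear over a field $F$, and $\langle\,\cdot\,\rangle$ denotes linear span. For a set of positions $Y$ and for $X\subset Y$, we regard $F^X$ as the space of words in $F^Y$ that are zero on the complement $X^c$. The set $X$ is an \emph{information set} for $C\subset F^Y$ if restriction to $X$ maps $C$ bijectively onto $F^X$. Restriction has kernel $F^{X^c}$, and therefore
\begin{equation} \label{eq:info}
X \text{ is an information set for } C \quad\Leftrightarrow\quad F^Y = C\oplus F^{X^c}.
\end{equation}
A code of dimension $k$ is MDS if all $k$-sets of positions are information sets.

The vertices of the Johnson graph $J(n,v)$ are the $N=\binom nv$ subsets of $E$ of size $v$. Two of them are joined when they share $v-1$ elements. We write $F^N$ for the space of words indexed by the vertices. Let $A\subset E$ have size $k$. The distance from a vertex $L$ to the nearest vertex that contains $A$ or is contained in $A$ is $\min(v,k)-|L\cap A|$. Its largest value is $R=\min(v,k,n-v,n-k)$. The vertices at distance $r$ form the shell $S_r(A)$, and those at distance at most $r$ form the neighborhood
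\begin{equation} \label{eq:ball}
B_r(A)=\{\,L\in J(n,v) : |L\cap A|\geq t\,\}, \qquad t=\min(v,k)-r.
\end{equation}

\begin{definition}[{\cite[Definition 5]{DL}}]
A code $C\subset F^N$ is a \emph{Johnson graph code} $JGC(n,v,k,r)$ if $B_r(A)$ is an information set for $C$ whenever $|A|=k$.
\end{definition}

\section{Construction of Johnson Graph Codes} \label{S:cons}

For a $v\times n$ matrix $M$, let $\pi(M)=(\det M_L : L\in J(n,v))\in F^N$ be its vector of maximal minors. As a function of the rows of $M$, it is multilinear and alternating.

\begin{definition}[{\cite[Definition 13]{DL}}] \label{D:code}
For a subspace $U\subset F^n$ and an integer $t$, let
\[
U^{(t)}=\langle\, \pi(M) : \text{at least $t$ rows of $M$ lie in $U$} \,\rangle \subset F^N.
\]
\end{definition}

Given a basis $b=(b_i : i\in E)$ of $F^n$ and a vertex $L$, put $b_L=\pi(M)$, where $M$ has the rows $b_i$, $i\in L$, in increasing order of $i$. For the standard basis $e$, the word $e_L$ is the unit vector in position $L$.

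\begin{lemma} \label{L:basis}
The words $b_L$ form a basis of $F^N$. If $U=\langle\, b_i : i\in I\,\rangle$, then
\[
U^{(t)}=\langle\, b_L : |L\cap I|\geq t \,\rangle.
\]
\end{lemma}

\begin{proof}
Each $b_L$ on the right is a generator of $U^{(t)}$. Conversely, write the rows of $M$ in the basis $b$ and expand $\pi(M)$. Terms with a repeated basis vector vanish, and every other term is a multiple of some $b_L$. If $t$ rows of $M$ lie in $U$, they contribute $t$ distinct indices from $I$, so that $|L\cap I|\geq t$. For $t=0$ this shows that the $N$ words $b_L$ span every $\pi(M)$, including the unit vectors. Thus they form a basis.
\end{proof}

\begin{theorem} \label{T:main}
Let $C_0\subset F^n$ be a code of dimension $k$, let $C=C_0^{(t)}$, and let $r=\min(v,k)-t$. If $A$ is an information set for $C_0$, then $B_r(A)$ is an information set for $C$. In particular $\dim C=|B_r(A)|$, and if $C_0$ is MDS then $C$ is a Johnson graph code $JGC(n,v,k,r)$.
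\end{theorem}

\begin{proof}
Put $W=F^{A^c}$ and $B=B_r(A)$. Since $F^n=C_0\oplus W$, there is a basis $b$ with $C_0=\langle\, b_i : i\in A\,\rangle$ and $W=\langle\, b_i : i\in A^c\,\rangle$. By (\ref{eq:ball}), $L\notin B$ means $|L\cap A^c|\geq v+1-t$. The lemma, applied to $C_0$ in the basis $b$ and to $W$ in both bases $b$ and $e$, gives
\begin{align*}
\langle\, b_L : L\in B\,\rangle &= C, \\
\langle\, b_L : L\notin B\,\rangle &= W^{(v+1-t)} = \langle\, e_L : L\notin B\,\rangle = F^{B^c}.
\end{align*}
The $b_L$ form a basis, so $F^N=C\oplus F^{B^c}$. Now use (\ref{eq:info}).
\end{proof}

With a Reed-Solomon code for $C_0$, the theorem gives Johnson graph codes for all parameters over every field with at least $n$ elements.

\begin{example}
Let $n=5$, $v=k=2$ and $A=\{0,1\}$, with $b_i=e_i$ for $i=2,3,4$. For $t=1$, seven of the ten words $b_L$ span $C$. The other three are $e_{23},e_{24},e_{34}$, and they span the words that vanish on $B_1(A)$. For $t=2$, the code is spanned by $b_{01}$. The other nine $b_L$ are in general not all unit vectors, but they still span the words that vanish on $B_0(A)=\{01\}$.
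\end{example}

The code $C$ is zero for $r<0$ and is all of $F^N$ for $r\geq R$. In the remaining cases the theorem has a converse.

\begin{proposition} \label{P:conv}
Let $0\leq r<R$ and $|A|=k$. If $B_r(A)$ is an information set for $C$, then $A$ is an information set for $C_0$. Thus $C$ is a code $JGC(n,v,k,r)$ only if $C_0$ is MDS.
\end{proposition}

\begin{proof}
The condition on $r$ says that $1\leq t\leq k$ and $1\leq v+1-t\leq n-k$. If $A$ is not an information set, then $C_0$ and $W=F^{A^c}$ share a nonzero vector. Choose subspaces of $C_0$ and $W$ that contain this vector and have dimensions $t$ and $v+1-t$. They lie in a common space of dimension $v$. This space has a basis with $t$ vectors in $C_0$ and a basis with $v+1-t$ vectors in $W$. The two bases have nonzero proportional images under $\pi$. Hence $C$ has a nonzero word in $W^{(v+1-t)}$, and by Lemma~\ref{L:basis} for the basis $e$ this word vanishes on $B_r(A)$.
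\end{proof}

\section{Dual constructions} \label{S:dual}

Let $C=C_0^{(t)}$ as before, and let $D_0$ and $D$ be the dual codes of $C_0$ and $C$. Let $\sign(L)$ be the sign of the permutation that lists $L$ and then $L^c$, each in increasing order. To $x\in F^N$ attach the word $x'$ on $J(n,n-v)$ with $x'_{L^c}=\sign(L)\,x_L$. The map $x\mapsto x'$ preserves inner products, so it takes $C,D$ to a dual pair $C',D'$. We use the Cauchy-Binet formula and the Laplace expansion,
\[
\pi(M)\cdot\pi(P)=\det(MP^T), \qquad \pi(M)'\cdot\pi(Q)=\det\begin{pmatrix} M\\ Q\end{pmatrix},
\]
for matrices $M,P$ of size $v\times n$ and $Q$ of size $(n-v)\times n$.

\begin{proposition}[{\cite[Propositions 20, 27, 29]{DL}}]
On $J(n,v)$ we have $D=D_0^{(v+1-t)}$. On $J(n,n-v)$ we have $D'=C_0^{(k+1-t)}$ and $C'=D_0^{(n-k-v+t)}$.
\end{proposition}

\begin{proof}
Take $A$ and $b$ as in Theorem~\ref{T:main}. The dual basis $b^*$ has $D_0=\langle\, b^*_i : i\in A^c\,\rangle$. By Cauchy-Binet, $(b_L)$ and $(b^*_L)$ are dual bases. So $D$ is spanned by the $b^*_L$ with $|L\cap A|<t$, and the first claim follows from Lemma~\ref{L:basis}. By the Laplace expansion, $(b_L)'\cdot b_K\neq0$ exactly when $K=L^c$. So $D'$ is spanned by the $b_K$ with $|K^c\cap A|<t$, which gives the second claim. The third is the first applied to $D'$.
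\end{proof}

Sparse codewords come from a special choice of $b$. Let $A$ be an information set for $C_0$, and take
\[
b_a=e_a+\sum_{y\in A^c}G_{a,y}\,e_y\in C_0 \quad (a\in A), \qquad b_y=e_y \quad (y\in A^c).
\]
Put $d_1=\min(v,k)$ and $d_2=\min(n-v,n-k)$, so that $R=\min(d_1,d_2)$.

\begin{theorem} \label{T:sparse}
For $0\leq i\leq R$, the shell $S_i(A)$ has $\binom{k}{d_1-i}\binom{n-k}{d_2-i}$ vertices. For $L\in S_i(A)$, the only nonzero position of $b_L$ in $B_i(A)$ is $L$. The number of its nonzero positions in $S_j(A)$, for $j\geq i$, and its total weight are at most
\[
\binom{d_1-i}{j-i}\binom{d_2-i}{j-i} \qquad\text{and}\qquad \binom{d_1+d_2-2i}{R-i},
\]
respectively. Both bounds are attained if $C_0$ is MDS.
\end{theorem}

\begin{proof}
A vertex $L\in S_i(A)$ is given by the two sets $L\cap A$ and $A^c\setminus L$, of sizes $d_1-i$ and $d_2-i$. This counts the shell. Expanding the rows $b_a$ gives
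\[
b_L=\sum_{X,Y}\pm\det(G_{X,Y})\;e_{(L\setminus X)\cup Y},
\]
where $X\subset L\cap A$ and $Y\subset A^c\setminus L$ have equal size, and the empty determinant is $1$. Different pairs give different positions, and $(L\setminus X)\cup Y$ lies in $S_{i+|X|}(A)$. Counting pairs gives the first bound, and Vandermonde's identity gives the second. Up to sign, $\det(G_{X,Y})$ is the minor of the generator matrix $(b_a : a\in A)$ in the columns $(A\setminus X)\cup Y$. For an MDS code it is nonzero.
\end{proof}

Applied to $D_0$, which interchanges $k$ and $n-k$, this describes sparse parity checks for $C$ and gives \cite[Theorem 30]{DL}.

\section{Concatenated Layered Codes} \label{S:appl}

We now verify the regenerating codes of \cite[Proposition 44 and Corollary 45]{DL}. Small layers carry checks on larger layers, as in \cite{DL}, and the component codes form a tree, as in \cite{EM}. We write all checks as one explicit system, from which repair, recovery and the file size can be read off.

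Let $1\leq k<n$, $2\leq v\leq n$ and $\ell=n-k-1$. Choose distinct elements $x_i\in F$, $i\in E$. Let $H$ be the matrix with entries $x_i^p$, for rows $0\leq p\leq\ell$ and columns $i\in E$. Its row space $D_0$ is an MDS code of dimension $n-k$. Write $H_I$ for the submatrix with rows in $I\subset\{0,\ldots,\ell\}$.

A \emph{letter} is a pair $(I,p)$ with $I\subset\{0,\ldots,\ell\}$ and $0<p<|I|$. It has weight $|I|$. An \emph{address} $u$ is a finite sequence of letters, and $|u|$ is the sum of their weights. The letters have generating function
\[
\sum_{j\geq2}(j-1)\binom{\ell+1}{j}z^j=1-(1-\ell z)(1+z)^\ell.
\]
The number $a_i$ of addresses of weight $i$ is therefore given by
\[
f(z)=\sum_{i\geq0}a_iz^i=\frac1{(1-\ell z)(1+z)^\ell}.
\]

\begin{definition} \label{D:concat}
The concatenated code has a layer $(u,L)$ for every address $u$ and every $L\subset E$ with $|u|+|L|=v$, where $L$ may be empty. The layer places a symbol $c(u,L,i)$ at each node $i\in L$. Put
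\[
\sigma_p(u,L)=\sum_{i\in L}x_i^p\,c(u,L,i).
\]
There is one check for each layer. For the empty address it is $\sigma_0(\emptyset,L)=0$. For an address $u$ followed by a letter $(I,p)$ it is
\begin{equation} \label{eq:check}
\sigma_0\bigl(u(I,p),K\bigr)=\sum_{|J|=|I|,\; J\cap K=\emptyset}\pi(H_I)_J\;\sigma_p(u,K\cup J).
\end{equation}
\end{definition}

Counting the layers through one node and through two nodes, we find that a node holds $\alpha$ symbols and that $\beta$ of them lie in layers through a given second node, where
\begin{equation} \label{eq:ab}
\begin{aligned}
\alpha&=[z^{v-1}]\,f(z)(1+z)^{n-1}=[z^{v-1}]\,\frac{(1+z)^k}{1-\ell z}, \\
\beta&=[z^{v-2}]\,f(z)(1+z)^{n-2}=[z^{v-2}]\,\frac{(1+z)^{k-1}}{1-\ell z}.
\end{aligned}
\end{equation}

\begin{proposition} \label{P:rec}
A lost node can be repaired exactly with $\beta$ symbols from each of the other $n-1$ nodes. A codeword is determined by any $k$ nodes.
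\end{proposition}

\begin{proof}
For repair, the helpers send their symbols in all layers through the lost node. If $K$ contains that node, then so does every $K\cup J$ in (\ref{eq:check}). By induction on the length of the address, the sum $\sigma_0$ of each such layer is known, and it gives the one missing symbol.

For recovery, let a codeword be zero on a set $A$ of $k$ nodes. We show that every layer $(u,L)$ is zero, by induction on the length of $u$ and, for fixed $u$, on $j=|L\setminus A|$. The case $j=0$ is the assumption. For $j>0$ it suffices to prove
\[
\sigma_p(u,L)=0 \qquad (0\leq p<j),
\]
since this is a Vandermonde system in the $j$ symbols outside $A$. For $p=0$ use the check of the layer, whose right side is zero by the first induction.

For $0<p<j$, put $K=L\cap A$. Define a word $y$ on $J(n,j)$ by $y_J=\sigma_p(u,K\cup J)$ if $J\cap K=\emptyset$, and $y_J=0$ otherwise. The left side of (\ref{eq:check}) is zero because $K\subset A$. So $y$ is orthogonal to all $\pi(H_I)$ with $|I|=j$, and these span the code $D_0^{(j)}$ on $J(n,j)$. By the second induction, $y$ is supported on $\{J : J\subset A^c\}$. By Theorem~\ref{T:main} this is an information set for $D_0^{(j)}$. A word that is orthogonal to a code and supported on an information set is zero. Thus $\sigma_p(u,L)=y_{L\setminus A}=0$.
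\end{proof}

\begin{corollary} \label{C:size}
The concatenated code has dimension $\mathcal M=k\alpha-\binom kv$. For $v=k+1$ it is a minimum storage regenerating code with
\[
\mathcal M=k\alpha,\qquad \alpha=(n-k)^k,\qquad \beta=(n-k)^{k-1}.
\]
\end{corollary}

\begin{proof}
There are $n\alpha$ symbols. Since $1+z=(1-\ell z)+(n-k)z$, the number of checks is
\[
[z^v]\,f(z)(1+z)^n=[z^v]\,\frac{(1+z)^{k+1}}{1-\ell z}=\binom kv+(n-k)\alpha.
\]
Hence $\mathcal M\geq k\alpha-\binom kv$. In the other direction, a codeword is determined by its $k\alpha$ symbols on $A$, and these satisfy the $\binom kv$ disjoint checks $\sigma_0(\emptyset,L)=0$, $L\subset A$. For $v=k+1$, apply the binomial theorem to (\ref{eq:ab}).
\end{proof}

\begin{example}
In Example~\ref{ex:634} we have $\ell=2$ and $(a_0,\ldots,a_4)=(1,0,3,2,9)$. The code has $162$ symbols and $81$ checks, with $(\mathcal M,\alpha,\beta)=(81,27,9)$. For $(n,k,v)=(8,4,5)$ we have $(a_0,\ldots,a_5)=(1,0,6,8,39,96)$ and $(\mathcal M,\alpha,\beta)=(1024,256,64)$. The $96$ checks on empty layers account for the $96$ symbols that \cite{DL} subtracts from the file size in this case.
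\end{example}

\begin{remark}
For $v\leq k+1$, the parameters are those of the cascade code of mode $v-1$ with $d=n-1$ \cite[Theorem 1]{EM}. The constructions in \cite{EM} and \cite{DLW} also cover $d<n-1$, which ours does not.
\end{remark}

\appendix

\section{Hamming graph codes}

The vertices of the Hamming graph $H(v,n)$ are the tuples $L=(L_1,\ldots,L_v)\in E^v$. For a $v\times n$ matrix $M$, let $\tau(M)$ be the word with $\tau(M)_L=\prod_iM_{i,L_i}$. Define $U^{[t]}$ as in Definition~\ref{D:code}, with $\tau$ in place of $\pi$. Write $|L|_A$ for the number of entries of $L$ that lie in $A$.

\begin{proposition}[{\cite[Appendix A]{DL}}]
If $A$ is an information set for $C_0$, then $B=\{L : |L|_A\geq t\}$ is an information set for $C_0^{[t]}$.
\end{proposition}

\begin{proof}
Let $b_L=\tau(M)$ for the matrix $M$ with rows $b_{L_1},\ldots,b_{L_v}$. The words $e_L$ are again the unit vectors. Since $\tau$ is multilinear, the expansion in Lemma~\ref{L:basis} shows that the $b_L$ form a basis and that $U^{[t]}=\langle\, b_L : |L|_I\geq t\,\rangle$ for $U=\langle\, b_i : i\in I\,\rangle$. Take $W$ and $b$ as in Theorem~\ref{T:main}. The $b_L$ with $L\in B$ span $C_0^{[t]}$, and the others span $W^{[v+1-t]}=F^{B^c}$. Now use (\ref{eq:info}).
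\end{proof}

\end{document}
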